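\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Not}[Def]{Notation}
\newtheorem{Ass}[Def]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Gram}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\tr}{\mathrm{tr}}

\title{Analysis of the Adaptive Metropolis algorithm\\ for targets with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} The Adaptive Metropolis algorithm of Haario, Saksman and Tamminen is a random walk sampler that learns its proposal covariance from its own past. Its law of large numbers has been proved for compactly supported and for light tailed targets. To our knowledge no target was known for which this law is false. We show that it is false for the multivariate Cauchy distribution in every dimension $d\geq4$. More generally, it fails almost surely for every bounded positive density whose tails are at least as heavy as those of the Student distribution with $2d/(d+4)$ degrees of freedom. This exponent is sharp in every dimension. For Student targets with $2d/(d+4)<\nu<2$ degrees of freedom the law of large numbers holds with positive probability, although the covariance estimate diverges. Both proofs rest on bounds for the regularized inverse of the empirical covariance, an object that also appears in the analysis of Ensemble Kalman--Bucy filters.

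\tableofcontents

\section{Introduction}

Markov chain Monte Carlo methods estimate an integral $\pi(f)=\int f(x)\pi(x)\,\dd x$ by a time average along a simulated path. The efficiency of a random walk sampler depends strongly on the covariance of its proposals. The Adaptive Metropolis (AM) algorithm tunes this matrix during the run.

The algorithm was introduced in \cite{HST} and is the prototype of adaptive Monte Carlo methods. We refer to \cite{LV} for a recent account of their convergence theory. In this work we ask whether the AM algorithm is correct for every target, and we locate the tail exponent at which it breaks down.

Fix a scale $s>0$, a regularization parameter $\epsilon>0$ and initial points $X_1,\dots,X_{n_0}\in\R^d$. For $n\geq n_0$ let
\begin{align}\label{def P}
m_n:=\frac1n\sum_{k=1}^nX_k\quad\text{and}\quad P_n:=\frac1n\sum_{k=1}^n(X_k-m_n)(X_k-m_n)^\T+\epsilon I .
\end{align}
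Given the past, one draws $Z\sim\mathcal N(0,sP_n)$ and sets $X_{n+1}=X_n+Z$ with probability $\min\{1,\pi(X_n+Z)/\pi(X_n)\}$. Otherwise $X_{n+1}=X_n$. The following is our standing assumption on the target.

\begin{Ass}\label{ass}
The target $\pi$ is a bounded Borel probability density on $\R^d$, and there are $c>0$ and $\nu\in(0,2)$ with $\pi(x)\geq c(1+|x|)^{-d-\nu}$ for all $x$.
\end{Ass}

The main example is the Student density with $\nu$ degrees of freedom,
\begin{align}\label{student}
\pi(x)\propto\left(1+|x|^2\right)^{-(d+\nu)/2},
\end{align}
which is the Cauchy density for $\nu=1$. We are interested in the law of large numbers
\begin{align}\label{LLN}
\frac1n\sum_{k=1}^nf(X_k)\longrightarrow\pi(f)\quad\text{for bounded }f.
\end{align}

If the proposal covariance is kept fixed, \eqref{LLN} holds for every positive density, whatever its tails. For the AM algorithm it was proved in \cite{HST} for bounded densities with bounded support, and in \cite{SV} for super-exponential tails with regular contours. General criteria can be found in \cite{AM,RR,AF,FMP}. They require some uniform control of the transition kernels, which for heavy tails is obtained by constraining the adaptation. The recent result \cite{Cho} assumes an a priori bound on the chain, and \cite{Vih11} treats the removal of $\epsilon$. Counterexamples to convergence are known for adaptation rules designed for that purpose \cite{RR,BRR,LRR}.

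The work closest to our question is \cite{Vih12}. It reports numerically that the AM covariance estimate is unstable for a Student target without a second moment. This does not decide \eqref{LLN}, because every single transition still preserves $\pi$. We show that the answer depends on the position of $\nu$ relative to
\begin{align*}
\nu_d:=\frac{2d}{d+4}.
\end{align*}
For the targets \eqref{student} with $0<\nu<2$, \emph{the law of large numbers holds with positive probability if and only if $\nu>\nu_d$.} In particular it fails almost surely for the Cauchy distribution if $d\geq4$, for every choice of $s$, $\epsilon$ and the initial points.

Part of our method resembles that of Ertel and Stannat \cite{ES}, who keep the empirical covariance $P$ of an Ensemble Kalman--Bucy filter away from the singular matrices. They take a scalar functional of the regularized inverse $(P+\epsilon I)^{-1}$ as a Lyapunov function and dominate it in terms of $P$ itself, up to a stopping time. We use domination of this kind to force the covariance of the AM chain to grow. We then use regularized inverses, with the regularization placed in gaps of the spectrum, to limit that growth.

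The paper is organized as follows.
\begin{itemize}
\item In section \ref{sec extended} we extend the chain by its running sums. The extended chain preserves the product of $\pi$ and Lebesgue measure. Invariant product measures play a similar role for self-repelling diffusions \cite{TTV,BG}. Combining this with the spectral method for deviation inequalities, see for example \cite{Lez}, we reduce estimates for the adaptive chain to inequalities for a frozen covariance.

\item In section \ref{sec bounds} we dominate the inverse covariance along the path by the covariance itself, and we prove the inequalities for a frozen covariance.

\item In section \ref{sec failure} we show that the strong and the weak law of large numbers both fail if $\nu\leq\nu_d$.

\item In section \ref{sec sharp} we show that the threshold is sharp, and that above it the covariance can grow like $n^{(2-\nu)/(2\nu)}$ without harming the averages. Here we obtain an event of positive probability. We do not prove that its probability is one.
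\end{itemize}

\section{The extended chain}\label{sec extended}

\begin{Not}
Constants $c,C>0$ may change from line to line. They may depend on $d,\pi,s,\epsilon$ and on fixed exponents, but not on time. We write $\|\cdot\|$ for the norm of $L^2(\pi)$ and for the operator norm of a matrix. Eigenvalues are ordered as $\lambda_1\geq\dots\geq\lambda_d$. The numbers $1,2,4,\dots$ are called dyadic. We set $\hat x:=(1,x^\T)^\T$, and $(\F_n)$ is the natural filtration.
\end{Not}

Let $G_n:=\sum_{k\leq n}X_kX_k^\T$ and $\theta_n:=(nm_n,G_n)$. We regard $\theta_n$ as a point of $\R^D$ with $D=d(d+3)/2$. Then
\begin{align}\label{translation}
\theta_{n+1}=\theta_n+\phi(X_{n+1}),\quad\phi(x):=(x,xx^\T),\quad\text{and}\quad P_n=\frac{G_n}n-m_nm_n^\T+\epsilon I .
\end{align}
Hence $(X_n,\theta_n)$ is a time inhomogeneous Markov chain, which can be started at any time. We write $P(n,\theta)$ for the matrix given by \eqref{translation}. If $\theta$ does not give a positive semidefinite covariance, we put $P(n,\theta):=\epsilon I$. Such values are never visited.

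\subsection{Regularity of the law}

\begin{Lemma}\label{lem law}
\begin{itemize}
\item[(a)] Almost surely infinitely many proposals are accepted. On the event that at least $d+2$ have been accepted by time $N$, the law of $(X_N,\theta_N)$ is absolutely continuous.
\item[(b)] For $N\geq n_0+d+2$ let $O_N$ be the set of all $(x,(y,G))\in\R^d\times\R^D$ for which
\[
\begin{pmatrix}N&y^\T\\y&G\end{pmatrix}-\hat x\hat x^\T-\sum_{k\leq n_0}\hat X_k\hat X_k^\T
\]
is positive definite. There is an event in $\F_N$ on which the law of $(X_N,\theta_N)$ is equivalent to Lebesgue measure on $O_N$.
\end{itemize}
\end{Lemma}
\begin{proof}
While the chain rests at one point, $P_k\geq\epsilon I$ stays bounded. The acceptance probability is then bounded from below, so the chain eventually moves.

Fix the set of times up to $N$ at which proposals are accepted, and suppose it has $J\geq d+2$ elements. On this event the accepted points $y_1,\dots,y_J$ have a strictly positive joint density. Moreover $X_N=y_J$ and $\theta_N=\mathrm{const}+\sum_j\ell_j\phi(y_j)$ with fixed integers $\ell_j\geq1$.

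Let $y_1,\dots,y_{d+1}$ be affinely independent, which excludes only a null set. Put $Y=(\hat y_1,\dots,\hat y_{d+1})$ and $L=\mathrm{diag}(\ell_1,\dots,\ell_{d+1})$. The derivative of $YLY^\T$ with respect to these points is $\Delta\mapsto\Delta LY^\T+YL\Delta^\T$, where $\Delta$ has vanishing first row. As $Y$ is invertible, its range consists of all symmetric matrices with vanishing upper left entry. Hence $(y_1,\dots,y_J)\mapsto(X_N,\theta_N)$ is a submersion there, which proves (a).

For (b) take $J=d+2$, with the first acceptance at time $n_0+1$ and the last at time $N$. By an affine map, $d+1$ affinely independent weighted points can be given any mean and any positive definite covariance. So the image of the submersion is $O_N$.
\end{proof}

\begin{Def}
The chain is called warm at time $N$, with constant $h$, if $(X_N,\theta_N)$ has a density bounded by $h$ with respect to $\pi\otimes\mathrm{Leb}$.
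\end{Def}

By Lemma \ref{lem law}(a) the probability space is covered, up to a null set, by countably many events, each belonging to some $\F_N$, conditionally on which the chain is warm at time $N$. Almost sure statements about large times may therefore be proved for warm chains.

\subsection{A deviation inequality}

Let $q_P$ be the density of $\mathcal N(0,sP)$ and let $K_P$ be the corresponding Metropolis kernel. It is a self-adjoint contraction on $L^2(\pi)$ with Dirichlet form
\begin{align*}
\Dir_P(g):=\langle g,(I-K_P)g\rangle=\frac12\iint\left(g(x)-g(y)\right)^2\min\{\pi(x),\pi(y)\}\,q_P(x-y)\,\dd x\,\dd y .
\end{align*}
It is also positive semidefinite, as noted in \cite{Bax}. Indeed the rejection part is a nonnegative multiplier, and the remaining part has the kernel $\int_0^\infty\ind_{\pi(x)>t}\ind_{\pi(y)>t}\,q_P(x-y)\,\dd t$, where $q_P$ is a positive definite function. Since $t^2(2-t)\leq1$ on $[0,1]$, we get
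\begin{align}\label{contraction}
\|K_Pg\|^2+\Dir_P(K_Pg)\leq\|g\|^2 .
\end{align}

\begin{Lemma}\label{lem dev}
Let the chain be warm at time $N$ with constant $h$, and let $N\leq l\leq n$. Suppose that the Borel functions $\psi_k:\R^d\times\R^D\to[-1/2,1]$ satisfy
\begin{align}\label{admissible}
\int\psi_k(\cdot,\theta)\,g^2\,\dd\pi\leq\Dir_{P(k,\theta)}(g)\quad\text{for all }\theta\in\R^D,\ g\in L^2(\pi),\ l\leq k\leq n .
\end{align}
Then for every $t\geq0$
\begin{align*}
\Prob\Big(\sum_{k=l}^n\log\big(1+\psi_k(X_k,\theta_k)\big)\geq t,\ |\theta_n|\leq n^5\Big)\leq C\sqrt h\,n^{5D/2}e^{-t/2}.
\end{align*}
\end{Lemma}
\begin{proof}
The transition operator at time $k$ is $Q_kg(x,\theta)=\int K_{P(k,\theta)}(x,\dd y)\,g(y,\theta+\phi(y))$. It is the composition of two maps. The first is $g\mapsto g(y,\theta+\phi(y))$, which is an isometry of $L^2(\pi\otimes\mathrm{Leb})$ because Lebesgue measure is translation invariant. The second applies $K_{P(k,\theta)}$ for each fixed $\theta$.

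Put $w_k:=(1+\psi_k)^{1/2}$. By \eqref{contraction} and \eqref{admissible}, both $Q_k$ and $w_kQ_k$ are contractions of $L^2(\pi\otimes\mathrm{Leb})$. If $h_N$ is the initial density and $\mathsf B=\{|\theta|\leq n^5\}$, then
\begin{align*}
\E\Big[\ind_{\mathsf B}(\theta_n)\prod_{k=l}^nw_k(X_k,\theta_k)\Big]
=\big\langle h_N,\,Q_N\cdots Q_{l-1}(w_lQ_l)\cdots(w_{n-1}Q_{n-1})(w_n\ind_{\mathsf B})\big\rangle\leq\sqrt{2h|\mathsf B|}.
\end{align*}
Markov's inequality gives the claim.
\end{proof}

We will mostly apply this to $\psi=\psi^+-\psi^-$ with $\psi^+\in[0,1]$ and $\psi^-\in[0,1/2]$. In this case $1+\psi\geq(1+\psi^+)(1-\psi^-)$, and so
\begin{align}\label{log bound}
\log(1+\psi)\geq\psi^+/2-2\psi^- .
\end{align}

\section{Covariance bounds}\label{sec bounds}

\begin{Not}
For $P\geq\epsilon I$ let $\sigma_1\geq\dots\geq\sigma_d$ be the square roots of its eigenvalues. We set $\sigma:=\sigma_d$ and $V:=\sigma_1\cdots\sigma_d$. Given also $m\in\R^d$, let $r(x)^2:=(x-m)^\T P^{-1}(x-m)$. We write $V_k$ and $r_k$ for the values of $V$ and $r$ at $(m_k,P_k)$.
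\end{Not}

\subsection{Dominating the inverse by the covariance}

The following estimate resembles the bound for the inverse in \cite{ES}. The determinant argument behind it is classical in stochastic regression \cite{LW}.

\begin{Lemma}\label{lem det}
For $l<n$ we have $lP_l\leq nP_n$, $|m_n-m_l|^2\leq n\|P_n\|$ and
\begin{align*}
\sum_{k=l+1}^n\frac{r_k(X_k)^2}k\leq(d+1)\log\frac nl+2\log\frac{V_n}{V_l}.
\end{align*}
\end{Lemma}
\begin{proof}
Let
\[
\Gram_k:=\begin{pmatrix}k&km_k^\T\\km_k&G_k+k\epsilon I\end{pmatrix}.
\]
Then $\Gram_k\geq\Gram_{k-1}+\hat X_k\hat X_k^\T$, and the Schur complement of the upper left entry is $kP_k$. Thus $kP_k$ is nondecreasing. Furthermore $\det\Gram_k=k^{d+1}V_k^2$ and $\hat x^\T\Gram_k^{-1}\hat x=(1+r_k(x)^2)/k$. From $l\hat m_l\hat m_l^\T\leq\Gram_l\leq\Gram_n$ we get $r_n(m_l)^2\leq n$, which is the second claim. The third follows by multiplying the inequalities
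\[
\det\Gram_{k-1}\leq\det\Gram_k\,\big(1-\hat X_k^\T\Gram_k^{-1}\hat X_k\big)\leq\det\Gram_k\,\exp\big(-r_k(X_k)^2/k\big).\qedhere
\]
\end{proof}

\subsection{Inequalities for a frozen covariance}

For $P\geq\epsilon I$ and dyadic $\rho,R$ define
\begin{align*}
\Res(\rho):=\rho^\nu\max\Big\{1,\frac{\rho^2}{\sigma^2}\Big\}\prod_{i=1}^d\max\Big\{1,\frac{\sigma_i}\rho\Big\}
\quad\text{and}\quad
\Xi(R):=\Big(\sum_{\rho\leq R\text{ dyadic}}\Res(\rho)^{1/2}\Big)^2 .
\end{align*}
One may think of $\Res(\rho)$ as the resistance that the frozen chain meets at distance $\rho$ from the origin. Directly from the definition,
\begin{align}\label{res}
\Res(\rho)=V\rho^{\nu-d}\ \text{ if }\rho\leq\sigma,\qquad
\Res(\rho)\leq\frac{V\rho^{2+\nu}}{\sigma^{2+d}}\ \text{ if }\rho>\sigma,\qquad
\Res(\rho)=\frac{\rho^{2+\nu}}{\sigma^2}\ \text{ if }\rho\geq\sigma_1 .
\end{align}

\begin{Lemma}\label{lem frozen}
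Let $P\geq\epsilon I$, $m\in\R^d$ and $g\in L^2(\pi)$.
\begin{itemize}
\item[(a)] For every bounded Borel set $A$ there is a constant $C_A$ such that for all dyadic $R$ with $A\subset\{|x|\leq R\}$
\[
\int_Ag^2\,\dd\pi\leq C_A\Big(\Xi(R)\,\Dir_P(g)+\frac{\sigma^2}{R^{2-\nu}}\int\min\Big\{r^2,\frac{R^2}{\sigma^2}\Big\}g^2\,\dd\pi\Big).
\]
\item[(b)] If $\pi$ is given by \eqref{student}, then for all dyadic $\rho\geq2$
\[
\int_{\rho/2<|x|\leq\rho}g^2\,\dd\pi\leq\frac C{\rho^\nu}\left(\Xi(\rho)\,\Dir_P(g)+\|g\|^2\right),
\qquad
\inf_{b\in\R}\int_{|x|\leq\rho}(g-b)^2\,\dd\pi\leq C\,\Xi(\rho)\,\Dir_P(g).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Use coordinates in which $P$ is diagonal and let $\Box_\rho:=[-\rho,\rho]^d$. Write $\langle\cdot\rangle_S$ for the Lebesgue average over a set $S$.

Divide the $i$-th side of $\Box_\rho$ into $\lceil\rho/\sigma_i\rceil$ equal intervals. Their length lies between $\min\{\rho,\sigma_i\}$ and $2\sigma_i$. This gives a grid of cells of equal volume $v\geq\prod_i\min\{\rho,\sigma_i\}$. If $x$ and $y$ lie in the same cell or in adjacent cells, then $q_P(x-y)\geq c/V$. Also $\pi\geq c\rho^{-d-\nu}$ on $\Box_\rho$. Summing over cells $S$ and over adjacent pairs $S\sim S'$, we obtain
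\[
\sum_S\int_S\big(g-\langle g\rangle_S\big)^2\dd x+v\sum_{S\sim S'}\big(\langle g\rangle_S-\langle g\rangle_{S'}\big)^2\leq C\,\frac Vv\,\rho^{d+\nu}\,\Dir_P(g).
\]
The Poincar\'e constant of the grid graph is at most $C\lceil\rho/\sigma\rceil^2$. Therefore
\[
\big\langle(g-\langle g\rangle_{\Box_\rho})^2\big\rangle_{\Box_\rho}\leq C\,\Res(\rho)\,\Dir_P(g).
\]
This also bounds $(\langle g\rangle_{\Box_\rho}-\langle g\rangle_{\Box_{\rho/2}})^2$. With $b:=\langle g\rangle_{\Box_1}$, a telescoping sum gives
\begin{align}\label{cube}
\big\langle(g-b)^2\big\rangle_{\Box_\rho}\leq C\,\Xi(\rho)\,\Dir_P(g)\quad\text{for all dyadic }\rho .
\end{align}

For (a), apply \eqref{cube} to the smallest dyadic $\rho$ with $A\subset\{|x|\leq\rho\}$. As $\pi$ is bounded, $\int_Ag^2\,\dd\pi\leq C_A(b^2+\Xi(R)\Dir_P(g))$. The set $S:=\{x\in\Box_R:|x_d-m_d|\geq R/2\}$ fills at least half of $\Box_R$, so \eqref{cube} yields
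\[
b^2\leq2\langle g^2\rangle_S+C\,\Xi(R)\,\Dir_P(g).
\]
On $S$ we have $r^2\geq R^2/(4\sigma^2)$ and $\pi\geq cR^{-d-\nu}$. Hence $\langle g^2\rangle_S$ is at most a constant times the last term in (a).

For (b), we have $\pi\leq C\rho^{-d-\nu}$ on the shell $\rho/2<|x|\leq\rho$. So \eqref{cube} bounds the integral of $(g-b)^2$ over this shell by $C\rho^{-\nu}\Xi(\rho)\Dir_P(g)$. The first inequality follows from $b^2\leq C\|g\|^2$. The second follows by summing over the shells and the unit ball.
\end{proof}

\section{Failure of the law of large numbers}\label{sec failure}

\begin{Thm}\label{thm fail}
Let Assumption \ref{ass} hold with $\nu\leq\nu_d$, and let $A$ be a bounded Borel set of positive volume. Put $I_n:=\frac1n\sum_{k\leq n}\ind_A(X_k)$. Then $\Prob(I_n\to\pi(A))=0$. Moreover $I_n$ does not converge to $\pi(A)$ in probability.
\end{Thm}

\begin{Rmk}
The threshold can be guessed as follows; this heuristic is not used in the proofs. With steps of size $\sigma$, the chain reaches within $n$ steps a distance $R$ with $R^{2+\nu}\approx n\sigma^2$. The variance it sees is then $\sigma^2\approx R^{2-\nu}$, which gives $\sigma\approx n^{(2-\nu)/(4\nu)}$. A proposal lands in $A$ with probability at most of order $\sigma^{-d}$. So one needs $\sigma^d\ll n$, which means $\nu>\nu_d$.
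\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm fail}]
Assumption \ref{ass} remains true when $\nu$ is increased, so we may take $\nu=\nu_d$. Then $\nu<d$ and
\begin{align}\label{critical}
\frac{2+\nu}{2-\nu}=\frac{d+2}2,\qquad\frac2{2-\nu}=\frac{d+4}4 .
\end{align}
The proof has three steps. We first show that the chain cannot visit $A$ often while $V_k/k$ is small. We then show that it freezes when $V_k/k$ is not small. The last step combines the two.

\textbf{Step 1:} We claim that there is $c_A\in(0,1]$ such that almost surely, for all large $n$ with $V_n\leq n$,
\begin{align}\label{rare}
\sum_{k=n_0}^n\frac1k\,\ind\{X_k\in A,\ V_k\leq c_Ak\}\leq\frac{\pi(A)}2\log n .
\end{align}
Let $\Lambda$ be a large constant. Given $P\geq\epsilon I$, let $R$ be the smallest dyadic number with $R^{2-\nu}\geq\Lambda\sigma^2$. Since $\sigma^2\geq\epsilon$, we have $A\subset\{|x|\leq R\}$ if $\Lambda$ is large. By \eqref{critical},
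\[
R^{2+\nu}\leq C_\Lambda\sigma^{d+2}\quad\text{and}\quad R^2/\sigma^2\leq C_\Lambda\sigma^{d/2}\leq C_\Lambda V^{1/2}.
\]
Summing the two geometric series given by \eqref{res}, we find $\Xi(R)\leq C_\Lambda V$. Lemma \ref{lem frozen}(a) now shows that there is $c_\Lambda\in(0,1]$ for which
\[
\psi_k:=\ind\{V\leq c_\Lambda k\}\Big(\frac\Lambda{C_Ak}\ind_A-\frac1k\min\Big\{r^2,\frac{R^2}{\sigma^2}\Big\}\Big)
\]
satisfies \eqref{admissible}. For large $k$ the two terms in the bracket are at most $1$ and $1/2$, respectively.

If $V_n\leq n$, then $\|P_n\|\leq Cn^2$. By Lemma \ref{lem det} this implies $|\theta_n|\leq n^5$ for large $n$. We may assume that the chain is warm. Apply Lemma \ref{lem dev} with $t=(5D+4)\log n$, and use the Borel--Cantelli lemma, \eqref{log bound} and Lemma \ref{lem det}. Almost surely, for all large $n$ with $V_n\leq n$,
\[
\frac\Lambda{2C_A}\sum_{k=n_0}^n\frac1k\,\ind\{X_k\in A,\ V_k\leq c_\Lambda k\}\leq\big(5D+4+2(d+3)\big)\log n+O(1).
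\]
The coefficient of $\log n$ does not depend on $\Lambda$. Choosing $\Lambda$ large proves \eqref{rare}.

\textbf{Step 2:} Suppose that $V_k>c_Ak$. By Lemma \ref{lem det}, $V_j\geq2^{-d/2}c_Ak$ for $k\leq j\leq2k$. At such a time $j$, the probability of entering $A$ from outside is at most $|A|\sup q_{P_j}\leq C/k$. From a point $x\in A$, the probability of any move is at most
\[
\int q_{P_j}(y-x)\frac{\pi(y)}{\pi(x)}\,\dd y\leq\frac{\sup q_{P_j}}{\inf_A\pi}\leq\frac Ck .
\]
Let $E_k$ be the event that $\ind_A(X_j)$ is constant for $k\leq j\leq2k$. For large $k$ we have shown
\begin{align}\label{freeze}
\Prob(E_k\mid\F_k)\geq(1-C/k)^k\geq c\quad\text{on }\{V_k>c_Ak\}.
\end{align}
On $E_k$ we have $2I_{2k}-I_k\in\{0,1\}$, whereas $0<\pi(A)<1$.

\textbf{Step 3:} On the event $\{I_n\to\pi(A)\}$, summation by parts gives $\sum_{k\leq n}\ind_A(X_k)/k\sim\pi(A)\log n$. By \eqref{rare}, almost surely on this event $V_k>c_Ak$ for infinitely many $k$. Apply the conditional Borel--Cantelli lemma along successive such times, each more than twice the previous one. By \eqref{freeze}, $E_k$ then occurs infinitely often. This is incompatible with $I_n\to\pi(A)$, so that event is null.

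Finally suppose that $I_n\to\pi(A)$ in probability. Then $\Prob(E_k)\to0$, and \eqref{freeze} gives $\Prob(V_k>c_Ak)\to0$. The left side of \eqref{rare} divided by $\log n$ is bounded, so we may take expectations. This yields
\[
\limsup_{n\to\infty}\frac1{\log n}\sum_{k\leq n}\frac{\Prob(X_k\in A)}k\leq\frac{\pi(A)}2,
\]
which contradicts $\E I_n\to\pi(A)$.
\end{proof}

\begin{Rmk}
In \cite{HST} the initial points come from a non-adaptive run, and the covariance is normalized by $n-1$. The first difference is handled by conditioning on the initial run. The second replaces the proposal covariance by a matrix between $sP_n$ and $2sP_n$. This only changes the constants in Lemma \ref{lem frozen} and in Step 2, so the failure also occurs for that version.
\end{Rmk}

\section{Sharpness of the threshold}\label{sec sharp}

In this section $\pi$ is the Student density \eqref{student} with $\nu_d<\nu<2$. We set
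\[
\gamma:=\frac{2-\nu}{4\nu}\quad\text{and}\quad\beta:=\frac{2+\nu}4=1-\nu\gamma .
\]
The condition $\nu>\nu_d$ is equivalent to $d\gamma<1$.

\begin{Thm}\label{thm sharp}
For every $\delta>0$ there is an event of positive probability on which the following holds.
\begin{itemize}
\item[(i)] For all large $n$ the eigenvalues of $P_n$ lie in $[n^{2\gamma-\delta},n^{2\gamma+\delta}]$.
\item[(ii)] For every bounded Borel function $f$, the convergence \eqref{LLN} holds almost surely.
\end{itemize}
\end{Thm}

The difficulty is the upper bound in (i). The covariance is produced by a few long excursions, and each of them enlarges the proposals while it lasts. Lemma \ref{lem dev} loses a power of $n$ and therefore cannot rule out a single rare excursion. We control these excursions with Lyapunov functions built from regularized inverses.

\subsection{Localization}

Fix exponents
\[
0<a<\frac{\min\{\nu\gamma,\,1-d\gamma\}}{20},\qquad0<\delta_1<\min\Big\{\frac a{100d},\frac\delta3\Big\},\qquad\delta_{i+1}:=\frac{\nu\delta_i}{100}\quad(1\leq i\leq d+1),
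\]
and put $\kappa:=\delta_{d+1}$, $\delta_*:=\delta_{d+2}$ and $p:=(2+\nu-\delta_*)/2$. Note that $a<1/40$, $a<\gamma/10$, $1+\nu/4<p<2$ and $p/2=\beta-\delta_*/4$.

\begin{Def}
A parameter $\theta=(km,G)$ is called good at time $k$ if
\begin{align}
|m|&\leq k^{\gamma-a/2},\label{G1}\\
\lambda_d(P(k,\theta))&\geq k^{2\gamma-\delta_*},\label{G2}\\
\lambda_i(G)&\leq k^{1+2\gamma+2\delta_i}\quad\text{for }i=1,\dots,d.\label{G3}
\end{align}
\end{Def}

We start the chain at a large time $N$ from the following law $\mu_N$. The point $X_N$ has the law $\pi$ conditioned on $\{|x|\leq1\}$. Independently, $\theta_N$ is uniform on the set
\[
\big\{|m_N|\leq1,\ N^{1+2\gamma}I\leq G_N\leq2N^{1+2\gamma}I\big\}.
\]
This chain is warm with a constant independent of $N$, and $\theta_N$ is good. Let $\zeta$ be the first time at which $\theta_k$ is not good. The intervals $[n,2n)$ with $n\in\{N,2N,4N,\dots\}$ are called blocks. All estimates below are for $N$ large enough.

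Let $\theta$ be good at a time in the block $[n,2n)$. Then $V\leq n^{d\gamma+a/2}$ and $V/\sigma^d\leq n^{a/2}$. By \eqref{res}, $\Res(\rho)\leq C\max\{n^{d\gamma+a/2},n^{\nu\gamma+5a}\}$ for $\rho\leq4n^{\gamma+a}$. All larger $\rho$ exceed $\sigma_1$. Hence
\begin{align}\label{Xi}
\Xi(R)\leq n^{1-a}\ \text{ for }R\leq4n^{\gamma+a},\qquad\Xi(R)\leq C\big(n^{1-a}+R^{2+\nu}\sigma^{-2}\big)\ \text{ for all }R .
\end{align}
Also, by \eqref{G3},
\begin{align}\label{second moment}
\sum_{k\in[n,2n),\,k<\zeta}|X_k|^2\leq Cn^{1+2\gamma+2\delta_1}.
\end{align}

\begin{Lemma}\label{lem counts}
There is an event $\mathsf E$, with $\Prob(\mathsf E)\to1$ as $N\to\infty$, on which every block $[n,2n)$ has the following properties.
\begin{itemize}
\item[(a)] For all $t\geq1$, the number of $k\in[n,2n)$ with $k<\zeta$ and $t<|X_k|\leq2n^{\gamma+a}$ is at most $Cnt^{-\nu}$.
\item[(b)] If $\zeta\geq2n$, then $\lambda_d(P_k)>n^{2\gamma-\delta_*/2}$ for some $k\in[n,2n)$.
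\end{itemize}
\end{Lemma}
\begin{proof}
For each block we use $O(\log n)$ families $(\psi_k)$, all of which are set to zero where $\theta$ is not good. We apply Lemma \ref{lem dev} with $t=\log^2n$ to each family and to each initial segment of the block. Let $\mathsf E$ be the event that none of these deviations occurs. Then $\Prob(\mathsf E)\to1$. Note that good parameters satisfy $|\theta_k|\leq k^5$.

For (a) let $2\leq\rho\leq4n^{\gamma+a}$ be dyadic. By Lemma \ref{lem frozen}(b) and \eqref{Xi}, the function
\[
\psi_k=n^{a-1}\big(c\rho^\nu\ind\{\rho/2<|x|\leq\rho\}-1\big)
\]
satisfies \eqref{admissible}. By \eqref{log bound}, the number of visits to this shell before $\zeta$ is at most $C\rho^{-\nu}(n+n^{1-a}\log^2n)$. Summing over $\rho$ proves (a).

For (b), it follows from (a) and \eqref{second moment} that there is a fixed ball $A$ in which the chain spends at least half of the block. Put $\eta:=\delta_*/(2+8\gamma)$. For a good parameter with $\sigma^2\leq n^{2\gamma-\delta_*/2}$, let $R$ be the smallest dyadic number with $R^{2-\nu}\geq\sigma^2n^\eta$. Then
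\[
R^{2\nu}\leq C(\sigma^2n^\eta)^{1/(2\gamma)}\leq Cn^{1-2\eta},\qquad R^{2+\nu}\sigma^{-2}\leq Cn^{1-\eta},\qquad R^2\sigma^{-2}\leq Cn^{1/2}.
\]
By Lemma \ref{lem frozen}(a) and \eqref{Xi}, the function
\[
\psi_k=cn^{\eta-1}\ind_A-n^{-1}\min\{r^2,R^2/\sigma^2\}
\]
satisfies \eqref{admissible} for these parameters. We set it to zero for all others. If (b) were false, \eqref{log bound} and Lemma \ref{lem det} would give $cn^\eta\leq C\log n+\log^2n$. This is impossible for large $N$.
\end{proof}

Summing (a) over dyadic shells, we also find on $\mathsf E$ that
\begin{align}\label{moments}
\sum_{k\in[n,2n),\,k<\zeta}|X_k|^j\,\ind\{|X_k|\leq2n^{\gamma+a}\}\leq Cn^{1+(\gamma+a)(j-\nu)_+}\log n\quad\text{for }j=1,2 .
\end{align}

\subsection{A Lyapunov function for the regularized inverse}

Polynomial Lyapunov functions for heavy tailed random walk samplers are used in \cite{JR}. We need them in a metric that moves with the chain. For $\omega\geq0$ set
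\[
B_k:=k(G_k+\omega I)^{-1},\qquad u_k:=X_k^\T B_kX_k,\qquad u_k':=X_{k+1}^\T B_kX_{k+1}.
\]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $F_k(u):=\chi(u/k^a)u^p$.

The Sherman--Morrison formula gives $u_{k+1}=u_k'/t_k$ with $t_k:=(k+u_k')/(k+1)$. Since $t_k\geq1$ when $u_k'\geq1$, and $u_{k+1}<1$ otherwise, we get
\begin{align}\label{update}
F_{k+1}(u_{k+1})\leq F_k(u_k')\,t_k^{-p}\leq F_k(u_k'),\qquad\frac{\det(G_{k+1}+\omega I)}{\det(G_k+\omega I)}=1+\frac{u_k'}k .
\end{align}

\begin{Lemma}\label{lem drift}
Let $N\leq k<\zeta$, and let $\omega\in[0,k^{1+2\gamma+2\delta_1}]$ be $\F_k$-measurable. With $C_*:=2(d+\nu)/\delta_*$ define
\[
b_k:=u_k^{p-1}\ind\{k^a/2\leq u_k<4k^a\}+u_k^{p-1}\ind\{u_k\geq4k^a,\ k|X_k|^2\leq C_*\omega u_k\}+k^{-10}.
\]
Then
\begin{align}
\E[F_k(u_k')\mid\F_k]&\leq F_k(u_k)-c\,u_k^{p-1}\ind\{u_k\geq4k^a\}+Cb_k,\label{drift1}\\
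\E[(u_k')^{p-1}\ind\{u_k'\geq8k^a\}\mid\F_k]&\leq Cu_k^{p-1}\ind\{u_k\geq4k^a\}+k^{-10}.\label{drift2}
\end{align}
\end{Lemma}
\begin{proof}
We write $x,u,B,P,G$ for $X_k,u_k,B_k,P_k,G_k$, and $o(1)$ for terms that tend to zero uniformly as $k\to\infty$. As $\theta_k$ is good, $\|P-G/k\|\leq2k^{2\gamma-a}$ and $\|B\|\leq2k^{-2\gamma+\delta_*}$, and the condition number of $B$ is at most $k^{3\delta_1}$. In particular
\begin{align}\label{PB}
PB=G(G+\omega I)^{-1}+o(1)=I-\frac\omega kB+o(1),\qquad B^{1/2}PB^{1/2}\leq(1+o(1))I .
\end{align}
So for the proposed increment $Z$, the Gaussian vector $B^{1/2}Z$ has bounded covariance. Since $\sqrt{u_k'}\leq\sqrt u+|B^{1/2}Z|$, this gives \eqref{drift2}. It also gives \eqref{drift1} when $u<k^a/2$.

Now let $u\geq k^a/2$, so that $|x|$ is large. Put $U:=-\log\pi$ and $\Phi(y):=F_k(y^\T By)$. The probability of accepting $Z$ is
\[
1-(\nabla U(x)\cdot Z)_++O(|Z|^2/|x|^2),\quad\text{where}\quad|Z|^2/|x|^2\leq k^{3\delta_1}|B^{1/2}Z|^2/u .
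\]
For $j\leq3$, the derivatives of order $j$ of $y\mapsto F_k(|y|^2)$ are bounded by $C|y|^{2p-j}$. We expand $\Phi(x+Z)$ to second order. The event $|B^{1/2}Z|>\sqrt u/2$ contributes only $O(e^{-cu})$. By the symmetry of $Z$, the linear term has mean zero and
\[
\E\big[(\nabla U\cdot Z)_+\,\nabla\Phi\cdot Z\big]=\frac s2\nabla U^\T P\nabla\Phi .
\]
Therefore
\[
\E[F_k(u_k')\mid\F_k]-F_k(u)=\frac s2\Big(\tr\big[P\nabla^2\Phi(x)\big]-\nabla U(x)^\T P\nabla\Phi(x)\Big)+O\big(k^{3\delta_1}u^{p-3/2}\big).
\]
The remainder is $o(1)u^{p-1}$, because $3\delta_1<a/2$. We have $\nabla U(x)=(d+\nu)x/(1+|x|^2)$ and $\nabla\Phi(x)=2F_k'(u)Bx$. So by \eqref{PB} the main term is always at most $Cu^{p-1}$. For $u\geq4k^a$ it equals
\[
sp\,u^{p-1}\Big(\tr[PB]+2(p-1)\frac{x^\T BPBx}u-(d+\nu)\frac{x^\T PBx}{1+|x|^2}\Big).
\]
By \eqref{PB} the bracket is at most
\[
d+2(p-1)-(d+\nu)\Big(1-\frac{\omega u}{k|x|^2}\Big)+o(1)=-\delta_*+(d+\nu)\frac{\omega u}{k|x|^2}+o(1).
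\]
If $k|x|^2>C_*\omega u$, this is at most $-\delta_*/2+o(1)$. This proves \eqref{drift1}.
\end{proof}

\subsection{Global stability and the law of large numbers}

\begin{Lemma}\label{lem stable}
For the chain started from $\mu_N$ we have $\Prob(\zeta=\infty)\to1$ as $N\to\infty$.
\end{Lemma}
\begin{proof}
We show that, with probability tending to one, \eqref{G1}--\eqref{G3} hold for all finite $k\leq\zeta$. This forces $\zeta=\infty$. First we bound the excursions in the metric of $G_k^{-1}$. Then we use regularized inverses to bound each eigenvalue from above. The mean and the lower bound come last.

\textbf{Step 1:} Take $\omega=0$ and denote the corresponding $u_k$ by $u_k^0$. The second term of $b_k$ then vanishes. If $k^a/2\leq u_k^0<4k^a$ with $k<\zeta$ in the block $[n,2n)$, then
\[
cn^{a+2\gamma-\delta_*}\leq|X_k|^2\leq n^{2\gamma+2a}.
\]
Since $p-1\leq\nu/2$, Lemma \ref{lem counts}(a) shows that $\sum_{k<2n\wedge\zeta}b_k\leq Cn^{\beta+\delta_*}$ on $\mathsf E$.

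With the constant $c$ of \eqref{drift1}, let
\[
Y_k:=F_k(u_k^0)+c\sum_{N\leq j<k}(u_j^0)^{p-1}\ind\{u_j^0\geq4j^a\}.
\]
Then $Y_N=0$. By \eqref{update} and \eqref{drift1}, $\E[Y_{k+1}\mid\F_k]\leq Y_k+Cb_k$ for $k<\zeta$. Stop the process just before the predictable sum of the $b_k$ exceeds the above bound. The maximal inequality then gives
\[
\Prob\Big(\mathsf E\cap\Big\{\max_{k\leq2n\wedge\zeta}Y_k>n^{\beta+2\delta_*}\Big\}\Big)\leq Cn^{-\delta_*}.
\]
Summing over the blocks, we obtain an event $\mathsf E'\subset\mathsf E$ with $\Prob(\mathsf E')\to1$ on which
\begin{align}\label{base}
Y_k\leq k^{\beta+2\delta_*}\quad\text{for all }k\leq\zeta .
\end{align}
In particular $u_k^0\leq k^{3/4}$, and hence $G_k\leq2G_{k-1}$ for $N<k\leq\zeta$.

\textbf{Step 2:} Fix $i\in\{1,\dots,d\}$ and define the barrier $L(k):=k^{1+2\gamma+\delta_i}$. Let $T$ be a stopping time with $\lambda_i(G_T)>L(T)$ on $\{T\leq\zeta,\ T<\infty\}$, and work on that event. Put
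\[
T':=\lceil T^{1+\kappa}\rceil\quad\text{and}\quad\omega:=T^{1+2\gamma+\delta_i/2}.
\]
We claim that, on $\mathsf E'$ and outside an event of conditional probability at most $CT^{-\kappa/8}$ given $\F_T$,
\begin{align}\label{epoch}
\lambda_i(G_k)\leq4T^{\kappa/2}\lambda_i(G_T)\quad\text{for }T\leq k\leq T'\wedge\zeta .
\end{align}

The number $\omega$ lies in a gap of the spectrum. Indeed, for $T\leq k<T'\wedge\zeta$, monotonicity and \eqref{G3} give
\[
\lambda_j(G_k)\geq\omega T^{\delta_i/2}\ \text{ for }j\leq i,\qquad\lambda_j(G_k)\leq\omega T^{-\delta_i/4}\ \text{ for }j>i .
\]
Decomposing $X_k$ along the eigenvectors of $G_k$, we get
\[
u_k\leq T^{-\delta_i/2}\,\frac{k|X_k|^2}\omega+T^{-\delta_i/4}u_k^0 .
\]
So $k|X_k|^2\leq C_*\omega u_k$ implies $u_k\leq2T^{-\delta_i/4}u_k^0$. By \eqref{base}, the second terms of $b_k$ therefore sum over $T\leq k<T'\wedge\zeta$ to at most
\[
CT^{-(p-1)\delta_i/4}(T')^{\beta+2\delta_*}\leq CT^{\beta+\kappa+2\delta_*-\nu\delta_i/16}.
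\]
If the first term of $b_k$ is nonzero in a block $[n,2n)$, then $c\,\omega n^{a-1}\leq|X_k|^2\leq n^{2\gamma+2a}$. By Lemma \ref{lem counts}(a) these terms sum to at most
\[
C(T')^{1+\nu/2}\omega^{-\nu/2}\leq CT^{\beta+2\kappa-\nu\delta_i/4}.
\]
Recall that $p/2=\beta-\delta_*/4$, $\kappa\leq\nu\delta_i/100$ and $\delta_*\leq\kappa/50$. Thus on $\mathsf E'$
\begin{align}\label{source}
\sum_{T\leq k<T'\wedge\zeta}k^{-p/2}b_k\leq1 .
\end{align}

We call the step from $k$ to $k+1$ outer if $u_k'\geq8k^a$, and inner otherwise. For a constant $H\geq4$, to be chosen below, define
\[
J_k:=\prod_{\substack{T\leq j<k\\ j\text{ outer}}}\Big(1+\frac{u_j'}j\Big)^{1/2},\qquad W_k:=\big(1+Hk^{-p/2}F_k(u_k)\big)J_k .
\]
For an outer step, \eqref{update}, the identity $1+u_k'/k=t_k(k+1)/k$ and $p\geq1$ give
\[
\frac{W_{k+1}}{J_k}\leq1+\frac{u_k'}{2k}+Hk^{-p/2}(u_k')^pt_k^{-1/2}.
\]
If $u_k'\leq\sqrt k$, then $u_k'/(2k)\leq k^{-p/2}(u_k')^{p-1}$. If $u_k'>\sqrt k$, then $1-t_k^{-1/2}\geq\min\{u_k'/k,1\}/7$, and so
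\[
\frac{u_k'}{2k}\leq Hk^{-p/2}(u_k')^p\big(1-t_k^{-1/2}\big).
\]
Hence for every step, outer or inner,
\[
\frac{W_{k+1}}{J_k}\leq1+k^{-p/2}\Big(HF_k(u_k')+(u_k')^{p-1}\ind\{u_k'\geq8k^a\}\Big).
\]
Choose $H$ so large that $H$ times the negative term in \eqref{drift1} absorbs the first term in \eqref{drift2}. Then
\[
\E[W_{k+1}\mid\F_k]\leq W_k\big(1+Ck^{-p/2}b_k\big)\quad\text{for }T\leq k<T'\wedge\zeta .
\]
So $W_k\prod_{T\leq j<k}(1+Cj^{-p/2}b_j)^{-1}$, stopped at $T'\wedge\zeta$, is a nonnegative supermartingale. Since $u_T\leq u_T^0$, \eqref{base} gives $W_T\leq CT^{3\delta_*}$ on $\mathsf E'$. We combine the maximal inequality with \eqref{source}. On $\mathsf E'$, outside an event of conditional probability at most $CT^{3\delta_*-\kappa/4}\leq CT^{-\kappa/8}$,
\[
J_k\leq T^{\kappa/4}\quad\text{for }T\leq k\leq T'\wedge\zeta .
\]

It remains to treat the inner steps. For these $|X_{k+1}|\leq n^{\gamma+a}$, where $[n,2n)$ is the block containing $k+1$. Also $u_k'/k\leq|X_{k+1}|^2/\omega$. We use \eqref{moments}, and bound a possible last step into $\zeta$ by $8T^{a-1}$. This gives
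\[
\sum_{\substack{T\leq k<T'\wedge\zeta\\k\text{ inner}}}\frac{u_k'}k\leq\frac{C(T')^{1+(\gamma+a)(2-\nu)}\log T}\omega+8T^{a-1}\leq CT^{-\nu\gamma+3a}+8T^{a-1}\leq\log2 .
\]
By \eqref{update} we conclude that $\det(G_k+\omega I)\leq2T^{\kappa/2}\det(G_T+\omega I)$. All eigenvalues of $G_k$ are nondecreasing in $k$, so the same ratio bounds the growth of $\lambda_i(G_k)+\omega$. As $\omega\leq\lambda_i(G_T)$, this proves \eqref{epoch}.

\textbf{Step 3:} Let $T_1$ be the first time with $\lambda_i(G_k)>L(k)$, and let $T_{l+1}$ be the first such time after $T_l'$. Then $T_1>N$ and $T_l\geq N^{(1+\kappa)^{l-1}}$. So the exceptional probabilities from Step 2, summed over $l$ and $i$, tend to zero as $N\to\infty$.

Work on $\mathsf E'$ and outside these exceptional events. Suppose that $T_l\leq\zeta$ and that $\lambda_i(G_{T_l-1})\leq L(T_l-1)$, which is true for $l=1$. By Step 1, $\lambda_i(G_{T_l})\leq2L(T_l)$. Then \eqref{epoch} gives
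\[
\lambda_i(G_k)\leq8T_l^{\kappa/2}L(T_l)\leq L(T_l')\quad\text{for }T_l\leq k\leq T_l'\wedge\zeta .
\]
Thus the eigenvalue is below the barrier again at time $T_l'$, unless $\zeta$ comes first. By induction over $l$, $\lambda_i(G_k)\leq8k^{\kappa/2}L(k)$ for all $k\leq\zeta$. This implies \eqref{G3}.

For the mean, \eqref{moments} and \eqref{second moment} show that the sum of $|X_k|$ over the times $k<\zeta$ of a block is at most $Cn^{1+\gamma-a+2\delta_1}$. Here we used $(\gamma+a)(1-\nu)_+\leq\gamma-a$. If $\zeta$ is finite, the last point satisfies $|X_\zeta|^2\leq\tr\,G_\zeta$, which we have just bounded. Summing over the blocks gives \eqref{G1} for all $k\leq\zeta$.

Finally, if $k<2N$, then $P_k\geq P_N/2$. If $2n\leq k<4n$ and $k\leq\zeta$, then Lemma \ref{lem counts}(b) and Lemma \ref{lem det} give $\lambda_d(P_k)\geq n^{2\gamma-\delta_*/2}/4$. In both cases \eqref{G2} holds.
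\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Consider first the chain started from $\mu_N$, with $N$ so large that $\Prob(\zeta=\infty)>0$. On $\{\zeta=\infty\}$, statement (i) follows from \eqref{G2} and \eqref{G3}.

For (ii) let $|f|\leq1/2$. In the block $[n,2n)$ put $A:=\{|x|\leq n^{\gamma+a}\}$ and $\bar f:=(f-\pi_A(f))\ind_A$, where $\pi_A$ is $\pi$ conditioned on $A$. For a good parameter and $g\in L^2(\pi)$, Lemma \ref{lem frozen}(b) and \eqref{Xi} give
\[
\Big|\int\bar fg^2\,\dd\pi\Big|=\Big|\int\bar f\,\big(g^2-\pi_A(g)^2\big)\,\dd\pi\Big|\leq C\big(n^{1-a}\Dir_P(g)\big)^{1/2}\|g\| .
\]
Hence $\psi_k=\pm n^{a/2-1}\bar f-C/n$, set to zero for parameters that are not good, satisfies \eqref{admissible}. Apply Lemma \ref{lem dev} with $t=\log^2n$, the inequality $\log(1+\psi)\geq\psi-\psi^2$ and the Borel--Cantelli lemma. Almost surely on $\{\zeta=\infty\}$, for all late blocks,
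\[
\max_{n\leq l<2n}\Big|\sum_{k=n}^l\bar f(X_k)\Big|\leq Cn^{1-a/2}\log^2n .
\]
By \eqref{second moment} the chain spends only $o(n)$ steps of the block outside $A$. Moreover $\pi_A(f)\to\pi(f)$. Summing over the blocks proves \eqref{LLN}.

We now return to the chain with the given initial points. For large $N$ the support of $\mu_N$ is contained in the set $O_N$ of Lemma \ref{lem law}(b). Indeed, the Schur complement of the matrix in its definition is at least $(N^{1+2\gamma}-O(N))I$. So there is an event in $\F_N$ on which the law of $(X_N,\theta_N)$ is equivalent to $\mu_N$. By the Markov property, its intersection with $\{\zeta=\infty\}$ has positive probability, and (i) and (ii) hold there.
\end{proof}

\begin{Rmk}
Two questions remain open. Above the threshold, we have not shown that the chain almost surely enters the stable regime of Lemma \ref{lem stable}. At and below the threshold, Theorem \ref{thm fail} concerns time averages, and it does not decide whether the law of $X_n$ converges.
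\end{Rmk}

\end{document}
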